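\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\dist}{dist}

\title{Safe Random Cuts are Optimal for Explainable $k$-Means\\ in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the price of explainability for $k$-means in $\bbR^d$ is $\Theta(k^{1-2/d})$ for all $2\le d\le\log_2k$, with constants independent of both $k$ and $d$. This closes the polylogarithmic gap left by Charikar and Hu (2022). In particular, the price is a constant in the plane, where the previous bound was $O(\log k\log\log k)$. We also show that uniformly random cuts are $O(d)$ competitive for $k$-medians in $\ell_1$. Hence the price for that objective is $\Theta(\min\{d,\log k\})$.
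\end{abstract}

\section{Introduction}

In this paper, we determine how the price of explainability for $k$-means grows with the dimension of the data. It is constant in the plane, and it grows as $k^{1-2/d}$ until it becomes linear in $k$ at $d=\log_2k$.

We work in the model of \cite*{DFMR}. A \emph{cut} $\omega=(i,\theta)$ divides $\bbR^d$ into the sets $\{x_i\le\theta\}$ and $\{x_i>\theta\}$. A \emph{threshold tree} is a binary tree with a cut at each internal node. If it has $k$ leaves, it divides a data set $X$ into clusters $P_1,\dots,P_k$, and its $k$-means cost is
$$
\sum_{j=1}^k\min_{z\in\bbR^d}\sum_{x\in P_j}\|x-z\|_2^2 .
$$
For $k$-medians, $\|x-z\|_1$ takes the place of $\|x-z\|_2^2$. The \emph{price of explainability} in dimension $d$ is the supremum, over $X\subset\bbR^d$, of the cost of the best tree divided by the cost of the best arbitrary partition into $k$ clusters.

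To bound the price from above, we start with a set $C$ of $k$ distinct centers and build a random tree $\calT$ with one center in each leaf. Let $\calT(x)$ be the center in the leaf of $x$. We say that the construction is $\alpha$ \emph{competitive} for $k$-means if
$$
\E\|x-\calT(x)\|_2^2\le\alpha\cdot\min_{c\in C}\|x-c\|_2^2\qquad\text{for all $C$ and all }x\in\bbR^d .
$$
The definition for $k$-medians is analogous. Applying the construction to the optimal centers shows that the price is at most $\alpha$.

The role of the dimension was studied by \cite{LM}, who obtained the bounds $O(dk\log k)$ for $k$-means and $O(d\log k)$ for $k$-medians. \cite{CH} found the right exponent for $k$-means. They proved an upper bound of $k^{1-2/d}\,\mathrm{poly}(d\log k)$, which they sharpened to $O(\log k\log\log k)$ for $d=2$, and a lower bound of $k^{1-2/d}/\mathrm{polylog}\,k$. For $k$-medians, \cite*{EMN} proved an upper bound of $O(d\log^2d)$ and a lower bound of $\Omega(\min\{d,\log k\})$. To our knowledge, these dimension-dependent bounds have not been improved. In particular, it was not known whether the price for planar $k$-means is bounded.

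\medskip
\textbf{Our Results.} We prove the following bounds. All hidden constants are absolute.
\begin{itemize}
\item For $3\le d\le\log_2k$, the \textsc{SafeCut} algorithm (Figure~\ref{fig:alg}) is $O(k^{1-2/d})$ competitive for $k$-means (Theorem~\ref{thm:means}).
\item For $d=2$, there is an $O(1)$ competitive algorithm for $k$-means (Theorem~\ref{thm:plane}).
\item For all $k,d\ge2$, the price for $k$-means is $\Omega(k^{1-2/d})$ (Theorem~\ref{thm:lower}).
\item The \textsc{RandomCoordinateCut} algorithm, which uses uniformly random cuts, is $56d$ competitive for $k$-medians (Theorem~\ref{thm:medians}).
\end{itemize}
We give no new upper bound for $k$-means when $d>\log_2k$. Our subject is the price of explainability, and we do not analyze running times.

Our starting point is an idea from the analysis of \textsc{RandomCoordinateCut} by \cite{MS23}. They give the cuts exponential clocks and charge the cost of a point to the first cut $\omega$ that separates it from its center. The centers on one side of $\omega$ then hold a \emph{local competition}, on which $\omega$ has no influence. So the harm done by $\omega$ can be estimated separately, with no recursion on later errors.

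We use such estimates to decide which cuts to allow. We let a copy of the lost center, its \emph{ghost}, enter the competition on the wrong side of the cut. The ghost can do badly only if the clocks quickly enclose it in a box with no competitor. In low dimensions there are few boxes, and each of them spoils few thresholds. The algorithm avoids those thresholds.

\medskip
\textbf{Related Work.} In arbitrary dimension, \cite{DFMR} proved upper bounds of $O(k^2)$ for $k$-means and $O(k)$ for $k$-medians. Nearly tight bounds are due to \cite{MS21}, \cite*{GJPS}, and \cite{EMN}. \cite{MS23} showed that \textsc{RandomCoordinateCut} is $2\ln k+2$ competitive for $k$-medians. Independently, \cite*{GPSY} obtained the exact ratio $1+H_{k-1}$ and gave their own analysis by exponential clocks. They also proved a bound of $O(k\log\log k)$ for $k$-means. Trees with extra leaves were studied by \cite{MS22}, and other norms by \cite*{MPS}.

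Several of our tools come from these papers. \cite{CH} also forbid some thresholds and use volume arguments. Cuts whose density grows with the distance from the median, as well as fallback centers, appear in \cite{MS21,MS22}. \cite{EMN} charge a cut to the number of centers on its smaller side.

\section{Ghost Game}\label{sec:game}

In this section, we describe a family of random trees and the game that we use to analyze them. We write $a\lesssim b$ if $a\le Kb$ for an absolute constant $K$.

Cuts arrive according to a Poisson process of unit intensity on $\{1,\dots,d\}\times\bbR\times(0,\infty)$, where the last coordinate is time. A cut \emph{splits} a set of centers $A$ if $A$ has centers on both of its sides. A \emph{rule} assigns to every set $A$ with $2\le|A|\le k$ a measurable function $q_A(\omega)\in[0,1]$. This function has a positive integral and vanishes on cuts that do not split $A$.

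We grow a tree from a single leaf that holds all the centers. When $\omega$ arrives, a leaf holding $A$ accepts it with probability $q_A(\omega)$, and is then divided in two. Equivalently, each node draws its cut with density proportional to $q_A$. We denote the tree grown from $A$ by $\calT_A$. The rule that accepts every splitting cut is \textsc{RandomCoordinateCut}.

The cuts that arrive by time $t$, accepted or not, divide $\bbR^d$ into \emph{boxes}. Let $Q_t(y)$ be the box containing $y$. We use two facts about it. First, the distances from $y$ to its $2d$ faces are independent exponential variables with rate $t$. Second, under every rule, the leaf of $y$ at time $t$ holds all the centers that lie in $Q_t(y)$.

\begin{definition}
Suppose that $\omega$ splits $A$. Let $c\in A$, and let $A'$ be the set of centers that $\omega$ separates from $c$. In the \emph{ghost game}, we grow the tree $\calT_{A'}$ and send the point $c$ down this tree. The cost of the game is
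$$G(A,c,\omega)=\E\|c-\calT_{A'}(c)\|_2^2 .$$
\end{definition}

Let $\Delta_1,\dots,\Delta_d$ be the side lengths of the bounding box of $A$. Let $\mu$ be a coordinate-wise median of $A$, chosen so that each $\mu_i$ is the $i$-th coordinate of a center. Put
$$
\sigma=\sigma(A)=\Big(\frac1d\sum_{i=1}^d\Delta_i^2\Big)^{1/2},\qquad
u_c=\frac{(\|c-\mu\|_1-\sigma)_+}{d},\qquad
\Phi(A)=d\sum_{c\in A}u_c^2 .
$$
The squared diameter of $A$ is at most $d\sigma^2$, and $u_c\le\sigma$. We call a rule \emph{shrinking} if, for every $A$,
\begin{equation}\label{eq:shrink}
\int q_A(\omega)\Big(\sigma(A)^2-\max\{\sigma(A_\omega^-)^2,\sigma(A_\omega^+)^2\}\Big)\,d\omega\ \ge\ 10^{-4}\,\sigma(A)^3,
\end{equation}
where $A_\omega^-$ and $A_\omega^+$ are the two parts of $A$. Our main technical result says that half of the thresholds in any interval are cheap for all ghosts at once.

\begin{theorem}\label{thm:ghost}
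Let $3\le d\le\log_2k$. Consider a set $A$ with $2\le|A|\le k$, a coordinate $i$, and a bounded interval $I$ of length $|I|>0$. There is a set of \emph{safe} thresholds in $I$, of measure at least $|I|/2$, with the following property. Suppose that $\theta$ is safe and $\omega=(i,\theta)$ splits $A$. Let $c\in A$ and $b=|c_i-\theta|$. Then $b\ge|I|/(16k)$, and under every shrinking rule,
\begin{equation}\label{eq:ghost}
G(A,c,\omega)\ \lesssim\ k^{-2/d}\left(\frac{b}{|I|}\,\Phi(A)+\frac{\sigma^2}{d}\Big(\frac{kb}{|I|}\Big)^{3/4}\right).
\end{equation}
\end{theorem}

The safe set does not depend on the rule, so we may use it to define one.

\medskip
\textbf{Organization.} Section~\ref{sec:shrinking} gives two estimates for shrinking rules. In Section~\ref{sec:reduction}, we derive the bound for $k$-means from Theorem~\ref{thm:ghost}. Section~\ref{sec:medians} introduces our method in its simplest setting, which yields the bound for $k$-medians. We construct the safe sets in Section~\ref{sec:safe} and prove Theorem~\ref{thm:ghost} in Section~\ref{sec:general}. Sections~\ref{sec:plane} and~\ref{sec:lower} treat the plane and the lower bound.

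\subsection{Shrinking Rules}\label{sec:shrinking}

Fix a point of $\bbR^d$. Let $A_t$ be the set of centers in its leaf at time $t$, and let $\sigma_t=\sigma(A_t)$. This quantity never increases, and it is zero once a single center remains.

\begin{lemma}\label{lem:shrink}
For a shrinking rule, every $p\in[1/4,12]$, and all $s,t>0$,
$$
\text{\rm(a)}\quad\E\int_0^\infty\sigma_\tau^{p+1}\,\ONE\{\sigma_\tau\le s\}\,d\tau\lesssim s^p,
\qquad\qquad
\text{\rm(b)}\quad\E\,\sigma_t^p\lesssim t^{-p}.
$$
\end{lemma}
\begin{proof}
For $z\in[0,1]$, we have $1-(1-z)^{p/2}\ge z/8$. By (\ref{eq:shrink}), the process $\sigma_t^p$ therefore decreases at expected rate at least $\gamma\sigma_t^{p+1}$, where $\gamma=10^{-4}/8$. After the first time when $\sigma_t\le s$, its total decrease is at most $s^p$. This proves (a). By Jensen's inequality, $f(t)=\E\sigma_t^p$ satisfies $f'\le-\gamma f^{1+1/p}$. Hence $f(t)\le(p/(\gamma t))^p$.
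\end{proof}

\subsection{Explainable $k$-Means via the Ghost Game}\label{sec:reduction}

Let $\eta$ be the power of two with $1/(32d)<\eta\le1/(16d)$. Given $A$ and a coordinate $i$, we lay out \emph{segments} on both sides of $\mu_i$. A segment consists of the thresholds on one side of $\mu_i$ whose distance from $\mu_i$ lies in one of the ranges
$$
[\eta\sigma,2\eta\sigma),\ [2\eta\sigma,4\eta\sigma),\ \dots,\ [\sigma/2,\sigma),\qquad[\sigma,2\sigma),\ [2\sigma,3\sigma),\ [3\sigma,4\sigma),\ \dots
$$
Every segment has length between $\eta\sigma$ and $\sigma$. The algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[tb]
\begin{framed}
\noindent\textbf{Input:} a set $A$ of at most $k$ centers in $\bbR^d$\\
\textbf{Output:} a threshold tree $\calT_A$
\begin{enumerate}
\item If $|A|=1$, return a leaf.
\item If the cut $(i,\theta)$ splits $A$ and $\theta$ is safe in a segment $I$ of coordinate $i$, let $q_A(i,\theta)=|I|/\sigma$. For all other cuts, let $q_A(i,\theta)=0$.
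\item Draw a cut with density proportional to $q_A$ and place it at the root.
\item Recurse on the two parts of $A$, with the same value of $k$.
\end{enumerate}
\end{framed}
\caption{\textsc{SafeCut} algorithm}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:means}
For $3\le d\le\log_2k$, \textsc{SafeCut} is $O(k^{1-2/d})$ competitive for $k$-means.
\end{theorem}

The proof uses the following lemma.

\begin{lemma}\label{lem:progress}
The rule of \textsc{SafeCut} is shrinking. Moreover, along the path of any fixed point,
$$\E\int\frac{\Phi(A_t)}{\sigma_t}\,dt\le64k,$$
where the integral is over the times when $|A_t|\ge2$.
\end{lemma}
\begin{proof}
If a segment $I$ lies between the smallest and largest $i$-th coordinates of the centers, then cuts from $I$ are accepted at total rate at least $|I|^2/(2\sigma)$.

Consider a coordinate with $\Delta_i\ge\sigma/2$. The farther end of the bounding box is at a distance $y\ge\Delta_i/2\ge\sigma/4$ from $\mu_i$. On that side, some segment of length at least $\sigma/16$ has its range of distances inside $[y/8,y/2]$. Indeed, if $y<8\sigma$, take the range $[a,2a)$, where $a/\sigma$ is a power of two and $y/8<a\le y/4$. If $y\ge8\sigma$, a segment of length $\sigma$ fits.

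Cuts from this segment are accepted at rate at least $\sigma/512$. Each of them leaves both parts with an $i$-th side of length at most $\frac{15}{16}\Delta_i$. The coordinates with $\Delta_i\ge\sigma/2$ account for at least $3/4$ of $\sum_i\Delta_i^2$. Since $\frac1{512}\cdot\frac{31}{256}\cdot\frac34>10^{-4}$, inequality (\ref{eq:shrink}) holds.

For the second claim, we bound the rate at which accepted cuts separate a center $c$ from $\mu$. Let $y=|c_i-\mu_i|$. If $2\eta\sigma\le y<2\sigma$, then a segment of length at least $y/4$ lies between $\mu_i$ and $c_i$. If $y\ge2\sigma$, then at least $y/(3\sigma)$ segments of length $\sigma$ do. Thus, for every $y$, the rate in coordinate $i$ is at least
$$\frac1{32}\,\varphi\big((y-\sigma/d)_+\big),\qquad\text{where }\varphi(z)=\frac{z^2}{\sigma+z}.$$
The function $\varphi$ is convex and increasing on $[0,\infty)$. So the total rate for $c$ is at least $d\varphi(u_c)/32\ge du_c^2/(64\sigma)$.

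If a cut separates $n$ centers from $\mu$, then $n\le|A|/2$, and so both parts have at most $|A|-n$ centers. Therefore $|A_t|$ decreases at expected rate at least $\Phi(A_t)/(64\sigma_t)$. Its total decrease is less than $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:means}]
Fix a point $x$ and its nearest center $c$. Let $r_i=|x_i-c_i|$ and $r=\|x-c\|_2$, and assume that $r>0$. We follow the path of $c$. The \emph{mistake} is the first accepted cut on this path that separates $x$ from $c$. If there is no mistake, then $x$ pays $r^2$. Otherwise $x$ enters a subtree $\calT'$ and pays at most
$$
3r^2+3\|c-\calT'(c)\|_2^2+3\|\calT'(c)-\calT'(x)\|_2^2 .
$$
Safe thresholds are at distance at least $\eta\sigma_t/(16k)$ from $c_i$. Thus a mistake in coordinate $i$ is possible only when
\begin{equation}\label{eq:window}
\sigma_t\le512\,dk\,r_i .
\end{equation}

\emph{The ghost.} Given the mistake, the expectation of $\|c-\calT'(c)\|_2^2$ is the cost of a ghost game. Hence the expected contribution of this term is at most
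$$
\sum_{i=1}^d\E\int\!\!\int_{\theta\text{ between }c_i\text{ and }x_i}q_{A_t}(i,\theta)\,G\big(A_t,c,(i,\theta)\big)\,d\theta\,dt .
$$
We multiply (\ref{eq:ghost}) by $|I|/\sigma_t$ and use $|I|\le\sigma_t$. Up to a constant, the integrand is at most
$$
k^{-2/d}\left(r_i\,\frac{\Phi(A_t)}{\sigma_t}+\frac{(kr_i)^{3/4}}{d}\,\sigma_t^{5/4}\,\ONE\{\sigma_t\le512\,dk\,r_i\}\right).
$$
Integration over $\theta$ gives a factor of $r_i$. For the integral over $t$, we use Lemma~\ref{lem:progress} and Lemma~\ref{lem:shrink}(a) with $p=1/4$. Up to a constant, we get
$$
k^{-2/d}\sum_{i=1}^dr_i\left(kr_i+\frac{(kr_i)^{3/4}(dkr_i)^{1/4}}{d}\right)\le2k^{1-2/d}\,r^2 .
$$

\emph{The difference between $x$ and the ghost.} Suppose that the mistake occurs at a node with parameter $\sigma$. If $\sigma\le r/\sqrt d$, then $\|\calT'(c)-\calT'(x)\|_2^2\le r^2$. For larger $\sigma$, let $\sigma'_t\le\sigma$ be the parameter along the path of $c$ in $\calT'$. The paths of $x$ and $c$ in $\calT'$ diverge at rate at most $\|x-c\|_1$, and both points then receive centers from their last common node. By Lemma~\ref{lem:shrink}(a) with $p=1$,
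$$
\E\|\calT'(c)-\calT'(x)\|_2^2\le\|x-c\|_1\cdot\E\int d(\sigma'_t)^2\,dt\lesssim d\sigma\|x-c\|_1 .
$$
The mistake itself also occurs at rate at most $\|x-c\|_1$. By (\ref{eq:window}), the expected contribution of this case is, up to a constant, at most
$$
d\,\|x-c\|_1^2\cdot\E\int\sigma_t\,\ONE\{r/\sqrt d<\sigma_t\le512\,dk\,r\}\,dt\ \lesssim\ d^2r^2\log(dk).
$$
Here we used that each range $s/2<\sigma_t\le s$ contributes $O(1)$ to the expectation, again by Lemma~\ref{lem:shrink}(a). Finally, $d^2\log(dk)\lesssim\log^3k\lesssim k^{1/3}\le k^{1-2/d}$.
\end{proof}

\section{Proof of Main Result}

We now turn to Theorem~\ref{thm:ghost}. We bound the cost of a competition in terms of the time at which the box around the point loses its last competitor.

\subsection{Warm-Up: Uniform Cuts and $k$-Medians}\label{sec:medians}

For $k$-medians, this idea works without rejecting any cuts.

\begin{theorem}\label{thm:medians}
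\textsc{RandomCoordinateCut} is $56d$ competitive for $k$-medians in $\bbR^d$.
\end{theorem}

Combined with the $O(\log k)$ bound of \cite{MS23} and \cite{GPSY} and the lower bound of \cite{EMN}, this shows that the price for $k$-medians is $\Theta(\min\{d,\log k\})$.

Fix a point $x$ that is not a center. We grow the trees for all sets $A\subseteq C$ from the same Poisson process, and call $w(A)=\calT_A(x)$ the \emph{winner} in $A$. The key fact about local competitions is the following.

\begin{lemma}[{\citealp[Lemma~2.5]{MS23}}]\label{lem:local}
If nonempty sets $A_1,\dots,A_m$ partition $C$, then $w(C)$ is one of $w(A_1),\dots,w(A_m)$.
\end{lemma}

Let $h(c)$ be the time of the first cut that separates $c$ from $x$. If $h(c)<h(c')$, then $c'$ is still in the leaf of $x$ at time $h(c)$, and so $c$ is removed from that leaf by then. Thus $w(A)$ maximizes $h$ over $A$.

\begin{lemma}\label{lem:winner}
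For every nonempty $A\subseteq C$, the winner $w=w(A)$ satisfies $\E\big[h(w)\cdot\|x-w\|_1\big]\le28d$.
\end{lemma}
\begin{proof}
Let $\rho$ be the $\ell_1$ distance from $x$ to $A$. For $n\in\bbZ$, put $t_n=2^n/\rho$. Let $F_n$ be the event $t_n<h(w)\le t_{n+1}$. Let $Z_n$ be $t_n$ times the sum of the side lengths of $Q_{t_n}(x)$. It is a sum of $2d$ independent standard exponential variables, so its mean and variance both equal $2d$.

On $F_n$, the winner lies in $Q_{t_n}(x)$. Hence $h(w)\|x-w\|_1\le2Z_n$ and $Z_n\ge2^n$. Markov's inequality gives $\Pr(F_n)\le2d\cdot2^{-n}$. Also, $\Pr(F_n)\le2^{n+1}$, because on $F_n$ the nearest center is separated from $x$ by time $t_{n+1}$. We write $Z_n=2d+(Z_n-2d)$ and apply the Cauchy--Schwarz inequality:
$$
\E\big[h(w)\|x-w\|_1\big]\le4d+2\sqrt{2d}\sum_{n\in\bbZ}\sqrt{\Pr(F_n)}\le4d+2\sqrt{2d}\cdot\frac{1+\sqrt{2d}}{1-2^{-1/2}}\le28d.\qedhere
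$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:medians}]
Let $c$ be the center nearest to $x$, and let $S$ be the set of cuts separating $c$ from $x$. The measure of $S$ is $\|x-c\|_1$. Suppose that the first cut from $S$ is $\omega$ and that it arrives at time $t$. Then $h(w(C))\ge t$. By Lemma~\ref{lem:local}, the center $w(C)$ is one of $w_\omega^\pm=w(C_\omega^\pm)$, where we ignore an empty side. Summing over all arrivals $(\omega,t)$ with $\omega\in S$, we get
$$
\|x-w(C)\|_1\le\sum_{(\omega,t)}\sum_\pm\|x-w_\omega^\pm\|_1\cdot\ONE\{h(w_\omega^\pm)\ge t\}.
$$
The cut $\omega$ splits no subset of $C_\omega^\pm$. Hence deleting the arrival $(\omega,t)$ does not change $w_\omega^\pm$, and it does not decrease $h$.

The Mecke formula \citep[Chapter~4]{LP} states that a Poisson process $\Pi$ of unit intensity satisfies $\E\sum_{z\in\Pi}F(z,\Pi\setminus\{z\})=\int\E F(z,\Pi)\,dz$ for all measurable $F\ge0$. We apply it, integrate over $t$, and use Lemma~\ref{lem:winner}:
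$$
\E\|x-w(C)\|_1\le\int_S\sum_\pm\E\big[h(w_\omega^\pm)\,\|x-w_\omega^\pm\|_1\big]\,d\omega\le56d\,\|x-c\|_1.\qedhere
$$
\end{proof}

\subsection{Safe Thresholds}\label{sec:safe}

Fix $A$, $i$, and $I$ as in Theorem~\ref{thm:ghost}. From now on, $t_n=2^n/\sigma$. For $n\ge0$, let $B_n$ be the closed $\ell_1$ ball around $\mu$ of radius
$$R_n=\frac{d\,k^{1/d}}{100\,t_n}.$$
Consider the boxes at time $t_n$ that meet $B_n$ and contain a center of $A$. In each of them, record the smallest and the largest $i$-th coordinate of a center. Let $X_n\subset\bbR$ be the random set of recorded values.

\begin{lemma}\label{lem:boxes}
We have $\E|X_n|\le2\min\{2^{n+1},\kappa\}^d$, where $\kappa=0.8\,k^{1/d}$.
\end{lemma}
\begin{proof}
The expected number of boxes that meet the bounding box of $A$ is
$$\prod_{j=1}^d(1+t_n\Delta_j)\le(1+t_n\sigma)^d\le2^{(n+1)d}.$$
Next, for every $\lambda>0$, the number of boxes that meet $B_n$ is at most $\sum_Qe^{\lambda(R_n-\dist_1(\mu,Q))}$. Here the sum is over all boxes, and $\dist_1$ is the $\ell_1$ distance. The sum factors over the coordinates. In each coordinate, one interval contains $\mu_j$, and every other interval corresponds to the cut at its end nearer to $\mu_j$. So the expectation of the sum is $e^{\lambda R_n}(1+2t_n/\lambda)^d$. For $\lambda=d/(10R_n)$, this equals
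$$\big(e^{0.1}(1+k^{1/d}/5)\big)^d\le\big(0.8\,k^{1/d}\big)^d,$$
where we used $k^{1/d}\ge2$.
\end{proof}

The following score is large at thresholds that tend to be close to the sets $X_n$:
$$
\Psi(\theta)=\sum_{n\ge0}\frac d{t_n^2}\,g_n(\theta)^{5/6},\qquad\text{where }g_n(\theta)=\E\big[\dist(\theta,X_n)^{-9/10}\big].
$$
The distance to the empty set is infinite. Let $\bar\Psi$ be the average of $\Psi$ over $I$.

\begin{lemma}\label{lem:score}
We have $\displaystyle\bar\Psi\lesssim k^{-2/d}\,\frac{\sigma^2}d\Big(\frac k{|I|}\Big)^{3/4}$.
\end{lemma}
\begin{proof}
Let $\theta$ be uniform in $I$. For a fixed finite set $X$, we have $\Pr(\dist(\theta,X)\le z)\le2z|X|/|I|$. Thus the mean of $\dist(\theta,X)^{-9/10}$ is at most $10(2|X|/|I|)^{9/10}$. Applying Jensen's inequality twice, we see that the average of $g_n^{5/6}$ is $O\big((\E|X_n|/|I|)^{3/4}\big)$. By Lemma~\ref{lem:boxes},
$$
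\bar\Psi\lesssim\frac{d\sigma^2}{|I|^{3/4}}\sum_{n\ge0}4^{-n}\min\{2^{n+1},\kappa\}^{3d/4}.
$$
The terms with $2^{n+1}\le\kappa$ increase with ratio $2^{3d/4-2}\ge2^{1/4}$. The remaining terms decrease with ratio $1/4$. So, up to a constant, the sum is at most
$$\kappa^{3d/4-2}=0.8^{3d/4-2}\,k^{3/4-2/d}\lesssim d^{-2}\,k^{3/4-2/d}.\qedhere$$
\end{proof}

\begin{definition}\label{def:safe}
A threshold $\theta\in I$ is \emph{safe} if $\Psi(\theta)\le4\bar\Psi$ and
$$
|c_i-\theta|\ge\frac{|I|}{16}\Big(\frac1k+\frac{du_c^2}{\Phi(A)}\Big)\qquad\text{for all }c\in A .
$$
The last fraction is read as $0$ if $\Phi(A)=0$.
\end{definition}

By Markov's inequality, the first condition excludes at most a quarter of $I$. The second excludes intervals of total length at most $|I|/4$. So the safe set has measure at least $|I|/2$.

\subsection{General Case}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:ghost}]
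The bound $b\ge|I|/(16k)$ follows from Definition~\ref{def:safe}. It remains to prove (\ref{eq:ghost}). By symmetry, assume that $c_i<\theta$, so that $A'=\{c'\in A:c'_i>\theta\}$. We grow $\calT_{A'}$ from time $0$. Let $D=\|c-\calT_{A'}(c)\|_2^2$, and let $\sigma'_t$ be the parameter along the path of $c$. Denote by $F_n$ the event that $Q_{t_n}(c)$ contains no center of $A'$.

If $F_n$ does not occur, then some center of $A'$ lies both in $Q_{t_n}(c)$ and in the leaf of $c$ at time $t_n$. In this case,
$$
D\le Y_n:=2d(\sigma'_{t_n})^2+2\operatorname{diam}\big(Q_{t_n}(c)\big)^2 .
$$
We also always have $D\le Y_{-1}:=d\sigma^2$. By Lemma~\ref{lem:shrink}(b) with $p=12$, and because the face distances are exponential,
\begin{equation}\label{eq:moment}
(\E Y_n^6)^{1/6}\lesssim d/t_n^2\qquad\text{for all }n\ge-1 .
\end{equation}

Let $N$ be the largest $n\ge0$ with $c\in B_n$, and let $N=-1$ if there is no such $n$. By considering the first $n$ for which $F_n$ occurs, we get
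\begin{equation}\label{eq:split}
D\le Y_N+\sum_{n=0}^NY_{n-1}\,\ONE\{F_n\}.
\end{equation}
If $c=\mu$, then $N=\infty$. In that case we omit $Y_N$, since some $F_n$ occurs almost surely. The events in the sum play the part of the surprise sets of \cite{MS23}: they are rare, and we can afford to add up their costs.

\emph{The first term.} Since $c\notin B_{N+1}$, we have $1/t_N\lesssim k^{-1/d}\|c-\mu\|_1/d\le k^{-1/d}(u_c+\sigma/d)$. By (\ref{eq:moment}),
$$
\E Y_N\lesssim k^{-2/d}\big(du_c^2+\sigma^2/d\big).
$$
Because $\theta$ is safe, $du_c^2\le16\,b\,\Phi(A)/|I|$ and $kb/|I|\ge1/16$. So this term satisfies the bound in (\ref{eq:ghost}).

\emph{The sum.} Let $0\le n\le N$. The box $Q_{t_n}(c)$ contains the center $c\in B_n$. Hence the largest $i$-th coordinate of a center of $A$ in this box belongs to $X_n$. On the event $F_n$, this coordinate lies in $[c_i,\theta]$. Therefore,
$$
\Pr(F_n)\le\Pr\big(\dist(\theta,X_n)\le b\big)\le b^{9/10}g_n(\theta).
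$$
By H\"older's inequality and (\ref{eq:moment}), the expectation of the sum in (\ref{eq:split}) is, up to a constant, at most
$$
\sum_{n=0}^N\frac d{t_n^2}\Pr(F_n)^{5/6}\le b^{3/4}\,\Psi(\theta)\le4b^{3/4}\,\bar\Psi .
$$
Lemma~\ref{lem:score} completes the proof.
\end{proof}

\section{The Plane}\label{sec:plane}

The proof above needs $d\ge3$ in Lemma~\ref{lem:score}, and again to absorb a logarithmic term. In the plane, we still charge the cost to the first mistake, but we control the competition that follows by a geometric argument.

\begin{theorem}\label{thm:plane}
There is an $O(1)$ competitive algorithm for $k$-means in $\bbR^2$.
\end{theorem}

In this section, all distances are in the $\ell_\infty$ norm. This changes costs by a factor of at most $2$. Consider a node with a set $A$ of at least two centers. Let $\Delta$ be the length of the longest side of the bounding box of $A$. We call $\Delta$ the \emph{scale} of the node, and give leaves scale $0$. Let $i$ be the coordinate of that side, and let $I$ be its middle third. For $c\in A$ and $\theta\in I$, define:
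\begin{itemize}
\item $b=|c_i-\theta|$;
\item $f$, the distance from $c$ to the nearest center of $A$ on the other side of the cut $(i,\theta)$;
\item $e$, the distance from $c$ to the nearer of the two sides of the bounding box that are parallel to axis $i$.
\end{itemize}
Let $K=10^5$. In the plane, we call $\theta$ \emph{safe} if every $c\in A$ satisfies
$$
\text{(S1)}\quad f^2\le K\Delta b,\qquad\qquad\text{(S2)}\quad f\le K\max\{b,e\}.
$$
The algorithm cuts coordinate $i$ at a uniformly random safe threshold and recurses. Lemma~\ref{lem:plane} below shows that the density of this threshold is at most $6/\Delta$.

Along any path in the tree, the scales of successive cuts in the same coordinate drop by a factor of at least $3/2$. Thus, for each coordinate and each $\ell>0$,
\begin{equation}\label{eq:geometric}
\sum_{\text{cuts of scale }\Delta\ge\ell}\frac1\Delta\le\frac3\ell .
\end{equation}

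\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Fix $x$, and let its nearest center $c$ be at distance $r$. The mistake is again the first cut on the path of $c$ that separates $x$ from $c$. Let $f^*$ be the value of $f$ for $c$ and this cut, and let $f^*=0$ if there is no mistake.

\emph{The mistake.} Fix a cut $(i,\theta)$ separating $x$ from $c$. Consider the nodes on the path of $c$ that cut coordinate $i$ and at which $\theta$ is safe. The value of $f$ does not decrease along these nodes, because the set of centers shrinks. We apply (\ref{eq:geometric}), and then (S1) at the last of them. This shows that the sum of $f^2/\Delta$ over these nodes is at most $3K|c_i-\theta|$. Integrating over $\theta$, we get
$$
\E(f^*)^2\le\sum_{i=1}^2\int_0^{|x_i-c_i|}6\cdot3Kb\,db\le18Kr^2 .
$$

\emph{After the mistake.} We condition on the mistake $(j,\theta)$ and follow $x$. By symmetry, assume that $c_j\le\theta<x_j$. Let $\rho\ge r$ be the distance from $x$ to the nearest center $c'$ of the current node. Its initial value is $\rho_0\le r+f^*$. All the remaining centers have $j$-th coordinate greater than $\theta\ge x_j-\rho$.

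A \emph{jump} is a cut $(i,\theta')$ that separates $x$ from $c'$. Only a jump can change $\rho$. We claim that it multiplies $\rho$ by at most $M=2K+1$.
\begin{itemize}
\item Suppose that $i=j$. Then $\theta'\le x_j+\rho$. Since $\theta'$ is in the middle third, $\Delta/3\le2\rho$. The new distance is at most $\rho+\Delta\le7\rho$.
\item Suppose that $i\ne j$. Then $c'$ has $b\le\rho$ and $e\le2\rho$. By (S2), the new distance is at most $\rho+2K\rho$.
\end{itemize}

Let $\ell\ge M^2\rho_0$, and suppose that the final distance exceeds $2\ell$. Then $\rho>\ell$ at the first node of scale less than $\ell$. So there were at least three jumps at scales $\ell$ or larger. Given the past, the next jump occurs at such a scale with probability at most $36\rho/\ell$, by (\ref{eq:geometric}) and the bound on the density. Before the first three jumps, $\rho$ is at most $\rho_0$, $M\rho_0$, and $M^2\rho_0$, respectively. Hence
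$$\Pr(\text{final distance}>2\ell)\le(36M\rho_0/\ell)^3 .$$
The conditional expectation of the squared final distance is therefore $O(\rho_0^2)$. Since $\E(r+f^*)^2\lesssim r^2$, the theorem follows.
\end{proof}

The remaining lemma is a covering argument of Whitney type.

\begin{lemma}\label{lem:plane}
The safe thresholds have measure at least $\Delta/6$.
\end{lemma}
\begin{proof}
Fix one of the two conditions, and consider the pairs $(c,\theta)$ with $c_i\le\theta$ that violate it. Since $f\le\Delta$, every such pair has $b<f/K$. Let $z$ be the point obtained from $c$ by adding $f/2$ to coordinate $i$. Assign to the pair the axis-parallel square of side $f/10$ centered at $z$. The centers beyond $\theta$ are at distance at least $f/2$ from $z$, and the other centers are at distance at least $f/2-b$. Thus
$$0.49f\le\dist(z,A)\le0.5f .$$

Suppose that the squares of $(c,\theta)$ and $(c',\theta')$ intersect, and that $f\le f'$. Then $z$ and $z'$ are within $(f+f')/20$ of each other. So $0.49f'\le0.5f+(f+f')/20$, which gives $f'\le1.25f$. It follows that
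$$\|c-c'\|_\infty\le\frac{f+f'}{20}+\frac{f'-f}2<f .$$
By the definition of $f$ and $f'$, we must have $c'_i\le\theta$ and $c_i\le\theta'$. Hence $|\theta-\theta'|\le\max\{b,b'\}$.

Choose a maximal family of violating pairs with disjoint squares. All the squares lie in one square of side $3\Delta$. The family is finite, because $f$ is at least the smallest distance between two centers. The square of every violating pair meets a chosen square. We now treat the two conditions in turn, with sums taken over the chosen pairs.
\begin{itemize}
\item For (S1), comparing areas gives $\sum f^2\le900\Delta^2$. Every violating threshold is within $2f^2/(K\Delta)$ of a chosen one. So these thresholds have measure at most $3600\Delta/K$.
\item For (S2), we have $e<f/K$. Thus each square meets one of two fixed lines in a segment of length $f/10$, and $\sum f\le60\Delta$. Every violating threshold is within $2f/K$ of a chosen one. So these thresholds have measure at most $240\Delta/K$.
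\end{itemize}
The pairs with $c_i>\theta$ are handled symmetrically. In total, the unsafe thresholds have measure at most $7680\Delta/K<\Delta/6$, while $|I|=\Delta/3$.
\end{proof}

\section{Lower Bound}\label{sec:lower}

We follow the known approach to lower bounds for $k$-means \citep{CH,GJPS,EMN}: the centers are far apart, but their projections on every axis leave no wide gap. We choose the centers by the classical averaging argument for lattices, which gives a constant independent of $d$.

\begin{theorem}\label{thm:lower}
For all $k,d\ge2$, the price of explainability for $k$-means in $\bbR^d$ is $\Omega(k^{1-2/d})$.
\end{theorem}
\begin{proof}
Take a prime $p$ with $k/2<p\le k$, and let $\delta=\sqrt d\,(p-1)^{1-1/d}/6$. If $\delta<2$, then $k$ is bounded by an absolute constant and there is nothing to prove. So assume that $\delta\ge2$.

Pick $g\in\{1,\dots,p-1\}^d$ uniformly at random. The \emph{lattice centers} are the points $ag\bmod p$ for $a=0,\dots,p-1$. In each coordinate, they take every value in $\{0,\dots,p-1\}$ exactly once. If two of them are within Euclidean distance $\delta$, then $ag\equiv v\pmod p$ for some $a\not\equiv0$ and some $v\in(\bbZ\setminus\{0\})^d$ with $\|v\|_2\le\delta$.

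Each such $v$ is the outermost corner of its own unit cube inside the ball of radius $\delta$. So the number of these vectors is at most the volume of that ball, which is at most $(5\delta/\sqrt d)^d$. For fixed $a\not\equiv0$, the vector $ag\bmod p$ is uniform in $\{1,\dots,p-1\}^d$. Hence two lattice centers are within distance $\delta$ with probability at most
$$(p-1)^{1-d}\,(5\delta/\sqrt d)^d=(5/6)^d<1 .$$
Fix $g$ for which this does not happen, and add $k-p$ further centers so that all pairwise distances exceed $\delta$.

The data set consists of the $k$ centers and the points $c+e_i$, where $c$ is a lattice center and $e_i$ is a standard basis vector. Its optimal cost is at most $pd$. Consider any tree with at most $k$ leaves. If two centers share a leaf, the tree costs at least $\delta^2/2$.

Otherwise, every leaf contains exactly one center. Let $(i,\theta)$ be the cut at the deepest node that contains all the lattice centers, and let $c$ be the lattice center with $c_i=\lfloor\theta\rfloor$. The points $c$ and $c+e_i$ lie in different leaves. So $c+e_i$ shares a leaf with a center at distance at least $\delta-1\ge\delta/2$, and the tree costs at least $\delta^2/8$. In both cases, the ratio is at least
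$$\frac{\delta^2}{8pd}=\frac{(p-1)^{2-2/d}}{288\,p}=\Omega(k^{1-2/d}).\qedhere$$
\end{proof}

\end{document}
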